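\documentclass[10pt,oneside,a4paper]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Vmin}{V_{\min}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]

\numberwithin{equation}{section}

\begin{document}

\title{Spherical Distributions of $2d+1$ and $2d+2$ Points\\
with Minimal Inverse-Square Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how $N$ points should be placed on the unit sphere of $\R^d$ so that
the sum of their inverse squared distances is least. We solve the case $N=2d+1$
in every dimension $d\ge2$: a regular pentagon together with an orthogonal
cross-polytope is optimal. We also solve the case $N=2d+2$ for $d=4$ and for
all $d\equiv5 \pmod 8$. In $\R^4$ the inverse square is the electrostatic
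potential, and our results confirm the minima for 9 and 10 charges conjectured
by Ballinger, Blekherman, Cohn, Giansiracusa, Kelly and Sch\"urmann. The proof
rests on a dimension count for Clifford matrices and needs no computer.
\end{abstract}

\section{Introduction}

Thomson's question about the ground state of equal charges on a sphere makes
sense in any dimension and for any law of repulsion. Numerical searches supply
convincing candidates in many cases, but few of them are known to be optimal.

The question can be stated as follows. For a set $X=\{x_1,\ldots,x_N\}$ of $N$
distinct points on the unit sphere $S^{d-1}\subset\R^d$ and for $s>0$, the Riesz
energy of $X$ is
\begin{equation}
V(X,s)=\sum_{1\le i<j\le N}|x_i-x_j|^{-s}.
\end{equation}
Replacing the summand by $-\log|x_i-x_j|$ gives the logarithmic energy. We are
concerned with $s=2$, and write
\begin{equation}
V(X)=V(X,2),\qquad \Vmin(N,d)=\min_{X\subset S^{d-1},\ |X|=N}V(X).
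\end{equation}
For $d=4$ this is the harmonic energy, so that finding $\Vmin(N,4)$ is
Thomson's problem in four dimensions.

V. A. Yudin \cite{yudin} introduced linear programming bounds for such
energies. With these bounds H. Cohn and A. Kumar \cite{ck} proved that the regular
simplices ($N\le d+1$), the cross-polytopes ($N=2d$) and a number of other
special configurations are optimal for all $s$.
Five points on $S^2$ were treated by P. D. Dragnev, D. A. Legg and
D. W. Townsend \cite{dlt} for the logarithmic energy, and by R. E. Schwartz
\cite{schwartz1,schwartz2} for a range of exponents that includes $s=1,2$.
P. D. Dragnev and O. R. Musin \cite{dm} found the logarithmic optimum for
$N=d+2$ in all dimensions. Recently there have been several computer-assisted proofs on
$S^2$. They cover $N=8$ for all $s$ \cite{klt}, and $7\le N\le 11$ for $s=1$;
see \cite{shen,xwx} and the references in \cite{xwx}.

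The first sizes beyond the cross-polytope are $N=2d+1$ and $N=2d+2$.
For 7 points on $S^2$, computations indicate that the pentagonal bipyramid
stays optimal up to $s=2$ and no further \cite{mks,nbk}. For 9 points on $S^3$,
B. Ballinger et al.\ \cite{bbc} conjectured that the harmonic energy is minimized
by a regular pentagon together with two antipodal pairs, orthogonal to it and
to each other, and they noted that this critical point is degenerate.
For 10 points on $S^3$ they found two apparent minimizers with equal energy,
the Petersen code and a pair of orthogonal regular pentagons. C. Bachoc and
F. Vallentin \cite{bv} proved that the first of these is the best packing.
H. Cohn and J. Woo \cite{cw} studied both by three-point bounds, and conjectured
that for every completely monotonic potential one of the two is optimal. In that generality the
conjecture is false, as shown by H. Cohn (see \cite{klt}) and by C. Zhong, M. Kashima,
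P. Li and Y. Mao \cite{zklm}.

Here we determine $\Vmin(2d+1,d)$ for all $d\ge2$, and $\Vmin(2d+2,d)$ for
$d=4$ and for $d\equiv5\pmod 8$. In particular,
\[
\Vmin(7,3)=\frac{41}{4},\qquad \Vmin(9,4)=\frac{35}{2},\qquad
\Vmin(10,4)=\frac{45}{2},
\]
which proves the two conjectures of \cite{bbc} just described.

The plan of the proof is this. Every symmetric operator on the space of linear
dependencies of $X$ gives a lower bound for $V(X)$. When $N>2d$, a dimension
count shows that a certain operator built from $X$ and Clifford matrices has
fixed vectors. From these vectors we construct a symmetric operator whose lower bound
reaches the claimed minimum.

\section{Mathematical formulation of the problem}

\subsection{Inner products}

Put $t_{ij}=\langle x_i,x_j\rangle$, so that $|x_i-x_j|^2=2(1-t_{ij})$. From
\[
\frac1{1-t}=1+t+\frac{t^2}{1-t},\qquad
\sum_{i\ne j}t_{ij}=\Big|\sum_i x_i\Big|^2-N,
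\]
we obtain
\begin{equation}\label{eq:split}
4V(X)=N^2-2N+\Big|\sum_i x_i\Big|^2+W(X),\qquad
W(X)=\sum_{i\ne j}\frac{t_{ij}^2}{1-t_{ij}}.
\end{equation}
Sums over $i\ne j$ run over ordered pairs. All matrices in this paper are real,
$I$ denotes an identity, and $\|Z\|^2=\tr(Z^{\top}Z)$.

\subsection{Pentagonal distribution}\label{sec:pentagon}

Let $d\ge2$. Take a regular pentagon on the unit circle of the plane spanned by the
basis vectors $e_1,e_2$, and add the points $\pm e_3,\ldots,\pm e_d$. We call
these $2d+1$ points the pentagonal distribution $X_p$. For $d=3$ it is the
pentagonal bipyramid.

The squared side and the squared diagonal of the pentagon are $(5\mp\sqrt5)/2$, and
their reciprocals add up to 1. So the 10 pairs in the pentagon contribute 5.
Each of the $d-2$ antipodal pairs contributes $1/4$, and each of the remaining
$2d^2-8$ pairs contributes $1/2$. Hence
\begin{equation}\label{eq:pent}
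V(X_p)=d^2+\frac d4+\frac12 .
\end{equation}

\subsection{Distributions of $2d+2$ points}\label{sec:even}

The diplo-simplex $X_{ds}$ consists of the vertices of a regular simplex inscribed
in $S^{d-1}$ and their antipodes. It has $d+1$ antipodal pairs, and each of the
inner products $\pm1/d$ occurs for $d(d+1)$ pairs. Hence
\begin{equation}\label{eq:diplo}
V(X_{ds})=\frac{d+1}{4}+\frac{d^3}{d-1}
=d^2+\frac{5(d+1)}{4}+\frac1{d-1}.
\end{equation}

For $d=4$ there are better distributions. Two regular pentagons in orthogonal
planes have energy $5+5+25/2=45/2$. The Petersen code consists of the
normalized edge midpoints of a regular 4-simplex. It has 30 pairs with inner
product $1/6$ and 15 pairs with inner product $-2/3$, so its energy is also
$18+9/2=45/2$.

\subsection{Inequality form}

Our result is the following.

\begin{theorem}\label{th:main}
\begin{enumerate}
\item For every $d\ge2$, the pentagonal distribution minimizes $V$ among all sets
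of $2d+1$ points on $S^{d-1}$.
\item Both the Petersen code and the pair of orthogonal regular pentagons minimize
$V$ among all sets of 10 points on $S^3$.
\item For every $d\equiv5\pmod8$, the diplo-simplex minimizes $V$ among all sets of
$2d+2$ points on $S^{d-1}$.
\end{enumerate}
\end{theorem}

It is a consequence of two inequalities valid for all $N>2d$.

\begin{theorem}\label{th:ineq}
Let $X\subset S^{d-1}$ consist of $N>2d$ points. Then
\begin{equation}\label{eq:first}
4V(X)\ge N^2-N-d+2 .
\end{equation}
Moreover, for every integer $q\ge d$ with $q\equiv5\pmod 8$,
\begin{equation}\label{eq:second}
4V(X)\ge N^2-N-d+\Big(\frac32+\frac{2}{q-1}\Big)(N-2d).
\end{equation}
\end{theorem}

Indeed, for $N=2d+1$ the right side of \eqref{eq:first} is $4d^2+d+2=4V(X_p)$.
The right side of \eqref{eq:second} is 90 for $N=10$, $d=4$, $q=5$, and it is
$4d^2+5d+5+4/(d-1)=4V(X_{ds})$ for $N=2d+2$, $q=d$.

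We prove Theorem \ref{th:ineq} in four steps.
\begin{enumerate}
\item Bounding $W(X)$ from below by means of an arbitrary symmetric operator $Y$
(Proposition \ref{prop:bound}).
\item Choosing $Y$ so that the bound depends on a single unknown number $\delta$
(Propositions \ref{prop:fixed}--\ref{prop:choice}).
\item Proving $\delta\le1/2$, which gives \eqref{eq:first}
(Proposition \ref{prop:gauss}).
\item Proving a bound for $\delta$ that decreases with $N-2d$, which gives
\eqref{eq:second} (Proposition \ref{prop:twirl}).
\end{enumerate}

From now on we fix $X$ with $N>2d$, and an integer $q\ge d$ of the form
\[
q=4u+1,\qquad u \text{ odd}.
\]
We regard $\R^d$ as a subspace of $\R^q$, and write $x_i=(x_{i1},\ldots,x_{iq})$.
The indices $a,b$ run from 1 to $q$.

\section{Reduction to the space of dependencies}

\subsection{A family of lower bounds}

Let
\[
K=\Big\{\kappa\in\R^N:\ \sum_i\kappa_ix_i=0\Big\},\qquad k=\dim K\ge N-d,
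\]
with the inner product of $\R^N$. Define symmetric operators $A_a$ on $K$ by
\[
\langle\kappa,A_a\kappa'\rangle=\sum_i x_{ia}\kappa_i\kappa_i',
\qquad \kappa,\kappa'\in K .
\]
Thus $A_a$ is the compression to $K$ of the diagonal matrix
$M_a=\operatorname{diag}(x_{1a},\ldots,x_{Na})$.

\begin{proposition}\label{prop:bound}
For every symmetric operator $Y$ on $K$,
\begin{equation}\label{eq:bound}
W(X)\ge k-\|Y-I\|^2+\sum_a\tr(YA_aYA_a).
\end{equation}
\end{proposition}

\begin{proof}
Extend $Y$ by zero on $K^\perp$ to a symmetric $N\times N$ matrix $(Y_{ij})$.
For $i\ne j$, expanding $(t_{ij}+(1-t_{ij})Y_{ij})^2\ge0$ and dividing by $1-t_{ij}>0$ gives
\begin{equation}\label{eq:square}
\frac{t_{ij}^2}{1-t_{ij}}\ge-2t_{ij}Y_{ij}-(1-t_{ij})Y_{ij}^2 .
\end{equation}
The rows of $(Y_{ij})$ lie in $K$, so $\sum_jY_{ij}t_{ij}=0$ for each $i$.
As $t_{ii}=1$, it follows that $\sum_{i\ne j}t_{ij}Y_{ij}=-\tr Y$. Also
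\[
\sum_{i\ne j}(1-t_{ij})Y_{ij}^2=\sum_{i,j}(1-t_{ij})Y_{ij}^2
=\|Y\|^2-\sum_a\tr(YM_aYM_a),
\]
and $\tr(YM_aYM_a)=\tr(YA_aYA_a)$. Summing \eqref{eq:square} and using the identity
$2\tr Y-\|Y\|^2=k-\|Y-I\|^2$ on $K$, we get \eqref{eq:bound}.
\end{proof}

The kernel of the Gram matrix has been used before to bound other quantities,
for instance in \cite{bc,gp}. The entries $1-1/(1-t_{ij})$, which give equality
in \eqref{eq:square}, are closely related to the matrices attached to critical points of the
logarithmic energy in \cite{dm}.

\subsection{Clifford matrices}

We recall a standard construction. Let $n=2^{q-1}$ and
\[
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\tau=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Define $n\times n$ matrices by
\[
\gamma_a=\tau^{\otimes(a-1)}\otimes\sigma\otimes I_2^{\otimes(q-1-a)}
\quad(a<q),\qquad \gamma_q=\gamma_1\gamma_2\cdots\gamma_{q-1}.
\]
The first $q-1$ of them are symmetric, square to $I$, and anticommute in pairs.
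Since $4$ divides $q-1$, reversing the factors of $\gamma_q$ does not change it,
and $\gamma_q$ anticommutes with each factor. Hence, for all $a\neq b$,
\begin{equation}\label{eq:cliff}
\gamma_a^{\top}=\gamma_a,\qquad \gamma_a^2=I,\qquad
\gamma_a\gamma_b=-\gamma_b\gamma_a,\qquad \gamma_1\cdots\gamma_q=I .
\end{equation}

For $S\subset\{1,\ldots,q\}$ let $\gamma_S$ be the product of the $\gamma_a$,
$a\in S$, in increasing order, with $\gamma_\emptyset=I$. These are orthogonal
matrices, and by \eqref{eq:cliff}
\[
\gamma_S^{\top}=\pm\gamma_S,\qquad \gamma_S\gamma_T=\pm\gamma_{S\triangle T},
\qquad \gamma_{S^c}=\pm\gamma_S .
\]
So the $\gamma_S$ with $|S|\le2u$ span an algebra $\mathcal{C}$. If $S$ is a
nonempty proper subset, some $\gamma_a$ anticommutes with $\gamma_S$: take
$a\in S$ if $|S|$ is even, and $a\notin S$ if $|S|$ is odd. Then
$\tr\gamma_S=0$. Consequently, for $|S|,|T|\le2u$,
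\begin{equation}\label{eq:orth}
\tr(\gamma_S^{\top}\gamma_T)=
\begin{cases}n,&S=T,\\0,&S\ne T.\end{cases}
\end{equation}

For a unit vector $v\in\R^q$, the matrix $\gamma(v)=\sum_av_a\gamma_a$ is symmetric,
has trace 0 and squares to $I$. Its eigenvalues are therefore $1$ and $-1$, each with
multiplicity $n/2$.

Now consider the symmetric operator
\[
D=\sum_aA_a\otimes\gamma_a\qquad\text{on } K\otimes\R^n .
\]
The hypothesis $N>2d$ enters through the next proposition.

\begin{proposition}\label{prop:fixed}
The space $F=\ker(I-D)$ has dimension $m\ge(N-2d)\,n/2>0$.
\end{proposition}

\begin{proof}
Write the elements of $\R^N\otimes\R^n$ as $\psi=(\psi_1,\ldots,\psi_N)$ with
$\psi_i\in\R^n$. The conditions $\gamma(x_i)\psi_i=\psi_i$, $1\le i\le N$, define a
subspace of dimension $Nn/2$. The subspace $K\otimes\R^n$ has codimension at
most $dn$. So the intersection of the two has dimension at least $(N-2d)n/2$.
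For $\psi$ in this intersection and any $\varphi\in K\otimes\R^n$,
\[
\langle\varphi,D\psi\rangle=\sum_i\langle\varphi_i,\gamma(x_i)\psi_i\rangle
=\langle\varphi,\psi\rangle .
\]
Hence $D\psi=\psi$.
\end{proof}

\subsection{Choice of the operator}

Let $Y$ be a positive definite symmetric operator on $K$. Put
\[
\widetilde A_a=Y^{1/2}A_aY^{1/2},
\]
\[
H=Y\otimes I-\sum_a\widetilde A_a\otimes\gamma_a
=(Y^{1/2}\otimes I)(I-D)(Y^{1/2}\otimes I),
\]
and let $P$ be the orthogonal projection onto $\ker H=(Y^{-1/2}\otimes I)F$.
This kernel is the image of a fixed space under an invertible map that is continuous in $Y$.
So $P$ has rank $m$ and depends continuously on $Y$.

Since $H$ is symmetric, $P$ is a polynomial in $H$, and thus belongs to
$\operatorname{End}(K)\otimes\mathcal{C}$. By \eqref{eq:orth} it has a unique
expansion
\begin{equation}\label{eq:expand}
P=\frac mn\sum_{|S|\le2u}B_S\otimes\gamma_S ,\qquad B_S\in\operatorname{End}(K).
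\end{equation}
We write
\begin{equation}\label{eq:delta}
\rho=\rho(Y)=B_\emptyset,\qquad B_a=B_{\{a\}},\qquad
\delta(Y)=\sum_a\|B_a\|^2-\|\rho\|^2 .
\end{equation}

\begin{proposition}\label{prop:coeff}
The operators $\rho$ and $B_a$ are symmetric, $\rho$ is positive semidefinite, and
$\tr\rho=1$. Moreover,
\begin{align}
\sum_a\tr(\widetilde A_aB_a)&=\tr(Y\rho),\label{eq:pair}\\
\sum_a\langle\kappa,B_a\kappa\rangle^2&\le\langle\kappa,\rho\kappa\rangle^2
\qquad(\kappa\in K),\label{eq:cone}\\
\sum_{|S|\le2u}\|B_S\|^2&=\frac nm\le\frac{2}{N-2d}.\label{eq:mass}
\end{align}
\end{proposition}

\begin{proof}
Transposing \eqref{eq:expand} and using uniqueness shows that $\rho$ and $B_a$ are
symmetric. By \eqref{eq:orth}, for every operator $Z$ on $K$,
\begin{equation}\label{eq:partial}
\tr\big(P(Z\otimes I)\big)=m\tr(\rho Z),\qquad
\tr\big(P(Z\otimes\gamma_a)\big)=m\tr(B_aZ).
\end{equation}
Taking $Z=I$ gives $\tr\rho=1$, and $\tr(PH)=0$ gives \eqref{eq:pair}.

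Let $\kappa\in K$, and let $v\in\R^q$ be a unit vector. Both $P$ and
$\kappa\kappa^{\top}\otimes(I-\gamma(v))$ are positive semidefinite, so their
product has nonnegative trace. By \eqref{eq:partial} this means that
\[
\sum_av_a\langle\kappa,B_a\kappa\rangle\le\langle\kappa,\rho\kappa\rangle .
\]
Maximizing over $v$, we see that $\rho$ is positive semidefinite and that
\eqref{eq:cone} holds.

Finally, $m=\tr(P^{\top}P)=(m^2/n)\sum_S\|B_S\|^2$ by \eqref{eq:orth}. Together with
Proposition \ref{prop:fixed} this gives \eqref{eq:mass}.
\end{proof}

\begin{proposition}\label{prop:choice}
Let $\lambda>0$, and suppose that $\delta(Y)\le1/\lambda$ for every positive definite
$Y$. Then
\[
4V(X)\ge N^2-N-d+\lambda .
\]
\end{proposition}

\begin{proof}
The positive semidefinite symmetric operators on $K$ with trace 1 form a nonempty compact
convex set. By Proposition \ref{prop:coeff}, $Z\mapsto\rho(I+\lambda Z)$ is a continuous
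map of this set into itself. By Brouwer's theorem it has a fixed point. So there is
a positive definite $Y$ with
\[
Y=I+\lambda\rho,\qquad \rho=\rho(Y).
\]
For this $Y$, the inequalities $\|\widetilde A_a-\lambda B_a\|^2\ge0$ and
\eqref{eq:pair} give
\begin{align*}
\sum_a\tr(YA_aYA_a)=\sum_a\|\widetilde A_a\|^2
&\ge2\lambda\tr(Y\rho)-\lambda^2\sum_a\|B_a\|^2\\
&=2\lambda+2\lambda^2\|\rho\|^2-\lambda^2\sum_a\|B_a\|^2 .
\end{align*}
Since $\|Y-I\|^2=\lambda^2\|\rho\|^2$, Proposition \ref{prop:bound} yields
\[
W(X)\ge k+2\lambda-\lambda^2\delta(Y)\ge N-d+\lambda .
\]
The claim now follows from \eqref{eq:split}.
\end{proof}

It remains to bound $\delta(Y)$ from above. In the next two sections $Y$ is an
arbitrary positive definite symmetric operator on $K$.

\section{The bound attained by the pentagonal distribution}

\begin{proposition}\label{prop:gauss}
$\delta(Y)\le\dfrac12$.
\end{proposition}

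\begin{proof}
Let $\kappa$ be a standard Gaussian vector in $K$. For a symmetric operator $Z$,
diagonalization shows that
\[
\mathbb{E}\,\langle\kappa,Z\kappa\rangle^2=(\tr Z)^2+2\|Z\|^2 .
\]
Taking expectations in \eqref{eq:cone} and using $\tr\rho=1$, we get
\[
\sum_a(\tr B_a)^2+2\sum_a\|B_a\|^2\le1+2\|\rho\|^2 .
\]
The first sum is nonnegative, so $2\delta(Y)\le1$.
\end{proof}

Proposition \ref{prop:choice} with $\lambda=2$ now proves \eqref{eq:first}.

\section{The bound attained by distributions of $2d+2$ points}

The second estimate uses the rank of $P$, through \eqref{eq:mass}. We compare $P$ with
its conjugates by the matrices $\gamma_T$. The positivity involved is of the same kind as in the
quantum MacWilliams identities of P. Shor and R. Laflamme \cite{sl}, and the estimate
is a matrix analogue of the linear programming bounds for the average distance of a binary
code; see L. Yu and V. Y. F. Tan \cite{yt}.

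\subsection{Some results on sign vectors}

Let $\mathcal{E}$ be the set of vectors $\varepsilon\in\{1,-1\}^q$ with exactly $u$
coordinates equal to 1. Put $\varepsilon_S=\prod_{a\in S}\varepsilon_a$. The average of
$\varepsilon_S$ over $\mathcal{E}$ depends only on $r=|S|$, and we denote it by $\mu_r$.
It is a normalized value of a Krawtchouk polynomial.

\begin{proposition}\label{prop:kraw}
We have $\mu_0=1$, $\mu_1=-\dfrac{2u+1}{q}$, and $|\mu_r|\le\dfrac uq$ for
$2\le r\le2u$.
\end{proposition}

\begin{proof}
Let $p_r(\varepsilon)=\sum_{|S|=r}\varepsilon_S$. This function is constant on
$\mathcal{E}$, with value $\binom qr\mu_r$, and $p_1=-(2u+1)$ there. On $\{1,-1\}^q$ we have
$p_1p_r=(r+1)p_{r+1}+(q-r+1)p_{r-1}$. Dividing by $\binom qr$ gives
\begin{equation}\label{eq:rec}
(q-r)\mu_{r+1}=-(2u+1)\mu_r-r\mu_{r-1}.
\end{equation}
Hence
\[
\mu_0=1,\qquad \mu_1=-\frac{2u+1}{q},\qquad \mu_2=\frac uq,\qquad
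\mu_3=-\frac{(2u+1)(u-2)}{(4u-1)q}.
\]
This settles $u=1$. Let $u\ge3$, so that $|\mu_3|\le u/q$. For $3\le r\le u$ we have
$2u+1+r\le q-r$, and \eqref{eq:rec} gives
$|\mu_{r+1}|\le\max(|\mu_r|,|\mu_{r-1}|)$. So the claim holds for $2\le r\le u+1$.

Now let $u+2\le r\le2u$. The functions $\varepsilon_S$ are orthogonal on $\{1,-1\}^q$,
so the sum of $p_r^2$ over this cube is $2^q\binom qr$. Keeping only the disjoint sets
$\mathcal{E}$ and $-\mathcal{E}$, we find
\[
\binom qu\binom qr\mu_r^2\le2^{q-1}=16^u .
\]
On the other hand,
\[
\binom qu=\prod_{i=1}^u\frac{3u+1+i}{i}\ge(3u+2)\,4^{u-1},
\]
\[
\binom qr\ge\binom q{u+2}=\frac{3u(3u+1)}{(u+1)(u+2)}\binom qu\ge4\binom qu .
\]
Therefore $|\mu_r|\le2/(3u+2)\le2/11<3/13\le u/q$.
\end{proof}

\subsection{Averaging over conjugates}

\begin{proposition}\label{prop:twirl}
$\delta(Y)\le\dfrac{2u}{(3u+1)(N-2d)}$.
\end{proposition}

\begin{proof}
For $\varepsilon\in\mathcal{E}$ let $T=\{a:\varepsilon_a=1\}$. Since $|T|=u$ is odd,
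$\gamma_T$ commutes with $\gamma_a$ for $a\in T$, and anticommutes with $\gamma_a$ for
$a\notin T$. Hence $\gamma_T\gamma_S\gamma_T^{\top}=\varepsilon_S\gamma_S$ for all $S$, and
\[
P_\varepsilon=(I\otimes\gamma_T)P(I\otimes\gamma_T)^{\top}
=\frac mn\sum_{|S|\le2u}\varepsilon_SB_S\otimes\gamma_S .
\]
Both $P$ and $P_\varepsilon$ are symmetric and positive semidefinite, so by \eqref{eq:orth}
\[
0\le\tr(P^{\top}P_\varepsilon)=\frac{m^2}{n}\sum_{|S|\le2u}\varepsilon_S\|B_S\|^2 .
\]
Put $w_r=\sum_{|S|=r}\|B_S\|^2$, so that $\delta(Y)=w_1-w_0$. We average over
$\mathcal{E}$, and apply Proposition \ref{prop:kraw} and \eqref{eq:mass}:
\begin{align*}
0\le\sum_{r=0}^{2u}\mu_rw_r
&\le w_0-\frac{2u+1}{q}\,w_1+\frac uq\Big(\frac nm-w_0-w_1\Big)\\
&=\frac uq\cdot\frac nm-\frac{3u+1}{q}\,\delta(Y).
\end{align*}
Since $n/m\le2/(N-2d)$, the claim follows.
\end{proof}

Proposition \ref{prop:choice} with
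\[
\lambda=\frac{3u+1}{2u}(N-2d)=\Big(\frac32+\frac2{q-1}\Big)(N-2d)
\]
now proves \eqref{eq:second}. Theorems \ref{th:ineq} and \ref{th:main} are established.

\section{Conclusion}

The minimal energies obtained are the following.
\begin{enumerate}
\item For every $d\ge2$: $\ \Vmin(2d+1,d)=d^2+\dfrac d4+\dfrac12$.
\item For $d=4$: $\ \Vmin(10,4)=\dfrac{45}{2}$.
\item For every $d\equiv5\pmod8$:
$\ \Vmin(2d+2,d)=d^2+\dfrac{5(d+1)}4+\dfrac1{d-1}$.
\end{enumerate}

For the other $d\ge6$ we have not determined $\Vmin(2d+2,d)$ exactly. Choosing
$q\le d+7$ in \eqref{eq:second} and comparing with \eqref{eq:diplo} gives
\[
0\le V(X_{ds})-\Vmin(2d+2,d)\le\frac{7}{(d-1)(d+6)} .
\]
We also make no claim of uniqueness. For $N=2d+2$ it can fail: there are at least two
minimizers for $d=4$, and adding the two poles to either of them gives 12 points
on $S^4$ with energy $131/4$, the same as the diplo-simplex.

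\end{document}
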